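\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tb}{\widetilde\beta}
\newcommand{\tO}{\widetilde O}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Random configurations at all densities]{Betti Numbers and Euler Characteristic of Random Configurations at All Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the \v{C}ech complex, for the $l^\infty$ distance, of a Poisson process on a $d$-dimensional torus, with no relation imposed between the intensity and the radius. We find the order of the variance of the Euler characteristic $\chi$, and show that its Kolmogorov distance to the Gaussian law is always of exact order $(1+\Var\chi)^{-1/2}$. In the dense regime, we compute explicit equivalents of the mean and the variance of the Betti numbers $\beta_1,\dots,\beta_{d-1}$. We derive Poisson limits and the sharp threshold at which each homology group becomes that of the torus. These Betti numbers satisfy the same optimal Gaussian estimate as $\chi$ outside a compact interval of densities. Inside it, we obtain a polynomial speed on average, and a central limit theorem off a countable set of densities which is empty in dimensions $2$ and $3$.
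\end{abstract}
\maketitle

\section{Motivation}

A set of sensors, each watching a neighborhood of its position, covers a region whose shape can be read from the \v{C}ech complex of these neighborhoods. The Betti numbers $\beta_k$ count the components, tunnels and cavities of the region, and their alternating sum is the Euler characteristic $\chi$. When the sensors are scattered at random, one would like to know how large these invariants are, how they fluctuate, and how many sensors are needed before they agree with those of the ambient space.

Decreusefond, Ferraz, Randriambololona and Vergne \cite{DFRV} studied these questions for a Poisson process of intensity $\lambda$ on the $d$-dimensional torus of side $a$, with $l^\infty$ balls of radius $\epsilon<a/4$. The model has two effective parameters, the mean number of points $n=\lambda a^d$ and the density $t=\lambda(2\epsilon)^d$. They computed three moments of the simplex counts, the mean of $\chi$, and an alternating series for its variance. For fixed $\epsilon$ and $\lambda\to\infty$, they proved a central limit theorem (CLT) with speed $\lambda^{-1/2}$ for subcomplex counts, and showed that the Betti numbers converge in probability to those of the torus.

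Subcomplex counts are now covered by the theory of Poisson $U$-statistics \cite{RS,Sch}. Less is known about the topological invariants. For $\chi$, there are CLTs with speed when the density stays bounded \cite{HLS,SBP}. For $\beta_k$, CLTs are known when $t\to0$ \cite{KM} and, without speed, in Euclidean boxes at fixed density \cite{YSA,HST,Tada}.

The dense regime $t\to\infty$ is the least understood, see the survey \cite{BKr}. The number of components is treated in \cite{PY}, and the last uncovered regions are a classical subject of coverage theory \cite{Hall,Jan}. For Euclidean balls containing $t$ points on average, Bobrowski and Weinberger \cite{BW} located the transition of $\beta_k$ between $t=\log n+(k-2)\log\log n$ and $t=\log n+k\log\log n$. Bobrowski \cite{Bob} then proved that, for $1\le k\le d-2$, the $k$-th homology stops changing with the radius at $t=\log n+(k-1)\log\log n$. Both works use the Morse theory of the Euclidean distance, which does not apply to cubes. For $\epsilon\le a/6$, the complex of \cite{DFRV} is also a Rips-Vietoris complex. For such complexes, the results known to us place the transition at $t$ of order $\log n$ \cite{K11,MS}, or concern isolated faces instead of homology \cite{IY}.

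We strengthen the results of \cite{DFRV} in three directions. First, we pass from the moments of $\chi$ to those of the individual Betti numbers. For $1\le k\le d-2$ and large $t$, uniformly in $n$, the mean and the variance of $\beta_k-\binom dk$ are both
\[
2^{d-k}\binom d{k-1}\,n\,t^{2k-d-1}e^{-t}\,\bigl(1+O(1/t)\bigr).
\]
Second, the convergence to the homology of the torus becomes a sharp threshold with a Poisson window (Theorem~\ref{th:threshold}). In these degrees, it is located at
\[
t=\log n+(2k-d-1)\log\log n.
\]
The second term depends on the dimension, and the threshold lies below the whole Euclidean window. Third, we prove a CLT with the optimal speed for $\chi$ itself, for all values of the parameters (Theorem~\ref{th:BE}):
\[
\Var\chi\asymp n(1+t)^{d-1}e^{-t},\qquad d_K(\chi)\asymp(1+\Var\chi)^{-1/2}.
\]
Here $d_K(F)$ is the Kolmogorov distance between $(F-\E F)/\sqrt{\Var F}$ and $\mathcal N(0,1)$, and the implied constants depend only on $d$. The second estimate also holds for $\beta_1,\dots,\beta_{d-1}$ when $t$ is outside a compact interval. Inside this interval our result is weaker (Theorem~\ref{th:middle}). We prove a polynomial speed on average over $t$, and the CLT except at countably many densities. In dimensions $2$ and $3$ there is no exception, so that these Betti numbers are asymptotically Gaussian if and only if their variance diverges.

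The method is to study the uncovered set, which determines the homology by duality. At high density, each of its components lies in a small box, in which the cubes look like orthants. An orthant of codimension $m$ appears with probability of order $t^{1-m}$. A Mayer-Vietoris argument identifies the most likely family of orthants that creates homology in a given degree: it consists of two overlapping orthants at opposite corners. The Campbell-Mecke formula then gives the moments. For the Gaussian estimates, we use Stein's method and resample whole cells instead of adding single points, which avoids any loss of powers of $t$.

Sections 2 and 3 contain the topological and the probabilistic tools. Means are computed in Section 4 and variances in Section 5. Section 6 is devoted to the limit theorems. The more technical proofs are in two appendices.

\section{Algebraic Topology}

Throughout, $d\ge2$ and homology has coefficients in a fixed field. The positive constants $c,C$, and those implied by $O$ and $\asymp$, depend only on $d$. We rescale so that the cubes have side $1$. The torus becomes $\T=\R^d/L\mathbb Z^d$ with $L=a/2\epsilon>2$, the intensity becomes $t$, and $n=tL^d$. Distances are $l^\infty$ distances.

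For a finite set $\omega\subset\T$, let $U$ be the union of the open cubes $x+(-1/2,1/2)^d$, $x\in\omega$, and let $V=\T\setminus U$. The \v{C}ech complex is the nerve of these cubes. It has the homology of $U$ by the nerve lemma, see \cite[Theorem 1]{DFRV}. If $L\ge3$, pairwise intersecting unit arcs of the circle have a common point, so the \v{C}ech complex is a clique complex. We write $b_i(A)$ for the Betti numbers of a set $A$, so that $\beta_i=b_i(U)$.

\begin{definition}
A hole is a connected component of $V$. It is small if its diameter is at most $\delta$, and large otherwise. The constant $\delta=\delta(d)\le1/4$ is fixed in Section 4.
\end{definition}

If $H$ is a union of holes and $N$ points of $\omega$ lie within distance $1$ of $H$, then
\begin{equation}\label{eq:complexity}
\sum_i b_i(H)\le(4N+2)^d.
\end{equation}
Indeed, cut each coordinate circle at $0$ and at the endpoints of the projections of these $N$ cubes. The product cell structure has at most $(4N+2)^d$ cells, and $H$ is a subcomplex of it.

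Unless otherwise stated, $1\le k\le d-1$ and $j=d-1-k$. We set
\[
\tb_k=\beta_k-\binom dk\ \text{ for }k\le d-2,\qquad \tb_{d-1}=\beta_{d-1}-\beta_d-d+1.
\]

\begin{lemma}\label{lem:duality}
We have $\chi=(-1)^{d-1}\sum_i(-1)^ib_i(V)$ and $|\tb_k-b_j(V)|\le C$. If there is no large hole, then $\tb_k=b_j(V)$.
\end{lemma}
\begin{proof}
By duality \cite[Theorem 3.44]{Hat}, $H_q(\T,U)\cong H^{d-q}(V)$, and the map $H_q(\T)\to H_q(\T,U)$ corresponds to the restriction $H^{d-q}(\T)\to H^{d-q}(V)$. Since the Euler characteristic of $\T$ is $0$, the first formula follows. Let $\rho_i$ be the rank of the restriction in degree $i$. The exact sequence of the pair $(\T,U)$ gives
\[
\beta_k=\binom dk+b_j(V)-\rho_j-\rho_{j+1}.
\]
Here $\rho_i\le\binom di$ and $\rho_0=1-\beta_d$. If all holes are small, each lies in a contractible box, so $\rho_i=0$ for $i\ge1$.
\end{proof}

Let $B=\prod_i[x_i,x_i+h_i]$ be a box with $h\in[0,\delta]^d$. We call $x$ its corner.

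\begin{definition}
An orthant of $B$ is a product $\prod_iJ_i$, where each $J_i$ is either the $i$-th side of $B$, or an interval $[x_i,x_i+\alpha_i)$ or $(x_i+h_i-\alpha_i,x_i+h_i]$ with $0<\alpha_i\le h_i$. The coordinates of the second kind are active, and their number is the codimension. The weight of a family of orthants is the sum of $\codim O-1$ over its members. A non-empty family $S$ is $j$-critical if its intersection is the product of $|S|+j$ non-empty open intervals and $d-|S|-j$ sides of $B$.
\end{definition}

The trace on $B$ of a unit cube which meets $B$ is an orthant, and we speak of the codimension of the cube.

\begin{proposition}\label{prop:orthants}
Let $W$ be the complement in $B$ of a finite family of orthants, and let $j\ge0$ be any integer. Then $b_j(W)-\one_{j=0}$ is at most the number of $j$-critical subfamilies. Such a subfamily $S$ satisfies $2\le|S|\le d-j$ and has weight at least $2j+|S|$. If $j\ge1$ and the whole family is a $j$-critical pair, then $b_j(W)=1$.
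\end{proposition}
\begin{proof}
The union $A$ of the orthants is open in $B$. The exact sequence of cohomology with compact supports for the closed set $W\subset B$ gives $b_j(W)-\one_{j=0}\le\dim H_c^{j+1}(A)$, with equality if $j\ge1$. The Mayer-Vietoris sequence and an induction on the number of open sets yield
\[
\dim H_c^{j+1}(A)\le\sum_{S\ne\emptyset}\dim H_c^{j+|S|}\Bigl(\bigcap_{O\in S}O\Bigr).
\]
Each non-empty intersection is a product of closed sides, half-open intervals and open intervals. The compactly supported cohomology of these factors is, respectively, one-dimensional in degree $0$, zero, and one-dimensional in degree $1$. By the K\"unneth formula, the term of $S$ is $1$ if $S$ is $j$-critical and $0$ otherwise.

An open factor requires two members of $S$ to be active in that coordinate. Hence $|S|\ge2$ and $\sum_{O\in S}\codim O\ge2(|S|+j)$, which is the bound on the weight. Finally, both members of a critical pair $\{O,O'\}$ have a half-open factor. Thus $H_c^{j+1}(O\cup O')\cong H_c^{j+2}(O\cap O')$, which has dimension $1$.
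\end{proof}

To follow the homology as the radius grows, we use the erosions
\[
A^s=\{y:\ y+[-s/2,s/2]^d\subset A\},\qquad s\ge0.
\]
The set left uncovered by the cubes of side $1+s$ is $V^s$, the disjoint union of the erosions of the holes. Let $b_j^*(K)=1$ if $b_j(K^s)\ne0$ for some $s\ge0$, and $b_j^*(K)=0$ otherwise. A \emph{score} is one of the functions $f=b_j$ with $0\le j\le d-2$, or $f=b_j^*$ with $1\le j\le d-2$. We put $w_0=0$ if $j=0$, and $w_0=2j+2$ otherwise.

Two orthants are \emph{opposite} if they have the same set $I$ of active coordinates and contain opposite ends of the $i$-th side for each $i\in I$. We denote their lengths by $\alpha_i$ and $\alpha_i'$.

\begin{corollary}\label{cor:minimal}
Let $W$ be the complement in $B$ of a family of orthants of codimensions at least $2$, with weight $w$. Let $\Phi_f$ be the sum of a score $f$ over the components of $W$.
\begin{enumerate}[i)]
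\item We have $\Phi_f\le1+w^d$, and $\Phi_f=0$ if $w<w_0$.
\item If $w=w_0$ and $\Phi_f\ne0$, then $\Phi_f=1$, and $W$ is connected and meets every facet of $B$.
\item For $j\ge1$, the situation of ii) occurs exactly when the family is an opposite pair with $|I|=j+2$ and
\begin{equation}\label{eq:overlap}
\max(\alpha_i,\alpha_i')\le h_i-s<\alpha_i+\alpha_i'\quad\text{for all }i\in I,
\end{equation}
for $s=0$ if $f=b_j$, and for some $s\in[0,\min_lh_l]$ if $f=b_j^*$.
\end{enumerate}
\end{corollary}
\begin{proof}
The family has at most $w$ members, hence at most $w^d$ critical subfamilies. This gives the first bound, since $b_j^*\le b_0$ on components. If $w=0$ then $W=B$, which settles the case $j=0$.

Let $j\ge1$. The set $W^s$ is the box $B^s$, with sides $h_i-s$, minus orthants with the same lengths as before, except that a factor longer than $h_i-s$ becomes a full side. So codimensions do not increase under erosion. By Proposition~\ref{prop:orthants}, $b_j(W^s)\ne0$ forces $w\ge2j+2$. If $w=2j+2$, it holds exactly when the whole family is a pair which is $j$-critical in $B^s$, and then $b_j(W^s)=1$. This is the condition in iii).

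An opposite pair with $|I|\ge3$ is not $0$-critical, so $b_0(W)\le1$. In each facet of $B$, two coordinates of $I$ are free. Choosing one at the end contained in the first orthant, and the other at the end contained in the second, gives a vertex of the facet which lies in $W$.
\end{proof}

\begin{definition}
An upper (resp.\ lower) $i$-th wall of $B$ is a cube centered at some $y\in\omega$ with $y_i=x_i+h_i+1/2$ (resp.\ $y_i=x_i-1/2$), whose other $d-1$ projections meet the corresponding sides of $B$. The box is walled if it has all $2d$ walls and meets no cube of codimension $0$ or $1$. It is sealed if, moreover, these other projections contain the corresponding sides.
\end{definition}

The $2d$ walls are distinct cubes, and none of them meets $B$.

\begin{lemma}\label{lem:walls}
The bounding box of a non-empty union of holes of diameter at most $\delta$ is walled. If $B$ is sealed, every component of $B\cap V$ is a hole.
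\end{lemma}
\begin{proof}
Let $p$ be a point of the union whose $i$-th coordinate is maximal. There are arbitrarily small $s>0$ with $p+se_i\in U$, and one cube contains a sequence of these points tending to $p$. It does not contain $p$, so it is an upper $i$-th wall. Lower walls are found in the same way. A cube of codimension at most $1$ would cover a facet, whereas the union meets every facet. If $B$ is sealed, its walls cover all the points outside $B$ which are close enough to $B$. So $B\cap V$ is open and closed in $V$.
\end{proof}

\section{Poisson point process and Stein's method}

From now on, $\omega$ is a Poisson process of intensity $t$ on $\T$. We use two standard identities, see \cite{LP}. The Campbell-Mecke formula states that, for $g\ge0$,
\[
\E\sum_{\substack{x_1,\dots,x_m\in\omega\\ \text{distinct}}}g(x_1,\dots,x_m;\omega)=t^m\int_{\T^m}\E\,g(x_1,\dots,x_m;\omega\cup\{x_1,\dots,x_m\})\dd x.
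\]
With $D_xF(\omega)=F(\omega\cup\{x\})-F(\omega)$, and for $F$ bounded by a polynomial in the number of points,
\begin{equation}\label{eq:russo}
\frac{\mathrm d}{\mathrm dt}\E F=\int\E D_xF\dd x.
\end{equation}

We divide $\T$ into $\lceil L\rceil^d$ congruent half-open cubes, called cells. Their side is in $(2/3,1]$. We identify a cell with its center $z$, and fix a total order on the cells. Let $\omega'$ be an independent copy of $\omega$. A random variable is \emph{$r$-local at $z$} if it depends only on the points of $\omega$ and $\omega'$ within distance $r$ of $z$.

Let $\omega^z$ be equal to $\omega'$ in the cell $z$ and to $\omega$ elsewhere. Let $\mathcal G_z$ be the $\sigma$-algebra generated by $\omega$ in the cells $y\le z$ and by $\omega'$ in the cell $z$. For a square integrable $F(\omega)$, put
\begin{gather*}
\Delta_z=F(\omega)-F(\omega^z),\qquad G_z=\E[\Delta_z\,|\,\mathcal G_z],\\
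T=\sum_zG_z\Delta_z,\qquad T^*=\sum_z|G_z|\Delta_z.
\end{gather*}
The next lemma is a form of the bound of Shao and Zhang \cite{SZ}, which builds on \cite{Cha,LRP}. We include the short proof.

\begin{lemma}\label{lem:stein}
We have $\E T=2\Var F$, $\E T^*=0$ and, if $\Var F>0$,
\[
d_K(F)\le\frac{\E|T-\E T|+4\,\E|T^*|}{2\Var F}.
\]
\end{lemma}
\begin{proof}
Write $F^z=F(\omega^z)$. Exchanging $\omega$ and $\omega'$ in the cell $z$ exchanges $F$ and $F^z$, and changes the signs of $\Delta_z$ and $G_z$. Hence $\E T^*=0$. The variables $\E[G_z|\omega]$ are the martingale differences of $F$. So, for Lipschitz $\psi$,
\[
\E[(F-\E F)\psi(F)]=\sum_z\E[G_z\psi(F)]=\tfrac12\sum_z\E[G_z(\psi(F)-\psi(F^z))].
\]
Taking $\psi(y)=y$ gives $\E T=2\Var F$.

Assume now that $\E F=0$ and $\Var F=1$. Let $\psi$ be the bounded solution of $\psi'(y)=y\psi(y)+\one_{y\le x}-\P(\mathcal N(0,1)\le x)$. By \cite[Lemma 2.3]{CGS}, $|\psi'|\le1$, and $y\psi(y)$ is increasing and bounded by $1$ in absolute value. The identity above shows that $\P(F\le x)-\P(\mathcal N(0,1)\le x)$ equals
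\[
\E[\psi'(F)(1-T/2)]+\tfrac12\sum_z\E\Bigl[G_z\int_0^{\Delta_z}(\psi'(F)-\psi'(F-s))\dd s\Bigr].
\]
Up to a constant, $\psi'$ is the difference of two non-decreasing functions $g$ with $|g|\le1$. For each of them,
\[
0\le\int_0^{\Delta_z}(g(F)-g(F-s))\dd s\le\Delta_z(g(F)-g(F^z)).
\]
By the exchange again, its contribution is at most $\E[T^*g(F)]\le\E|T^*|$ in absolute value.
\end{proof}

\begin{definition}
A functional $F$ is admissible with parameter $v$ if $F=\sum_z\sum_{r\ge1}\xi_{z,r}$, where $\xi_{z,r}(\omega)$ is $(r+2)$-local at $z$ and $\E\xi_{z,r}^4\le CL^{-d}v\,e^{-cr}$.
\end{definition}

\begin{proposition}\label{prop:BE}
If $F$ is admissible with parameter $v$, then $\Var F\le Cv$ and $d_K(F)\le C\sqrt v/\Var F$.
\end{proposition}
\begin{proof}
Let $p=L^{-d}v$. Define $\Delta_z^{(s)}$ and $G_z^{(s)}$ from the sum restricted to $r\le s$. Resampling the cell $z$ affects $\xi_{y,r}$ only if $y$ is within distance $r+3$ of $z$. Hence $\Delta_z^{(s)}$ and $G_z^{(s)}$ are $(2s+5)$-local at $z$, and for $s\ge0$,
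\[
\|G_z-G_z^{(s)}\|_4\le\|\Delta_z-\Delta_z^{(s)}\|_4\le Cp^{1/4}e^{-cs}.
\]
So $G_z^{(s)}\Delta_z^{(s)}-G_z^{(s-1)}\Delta_z^{(s-1)}$ has $L^2$ norm at most $C\sqrt p\,e^{-cs}$. It is independent of the analogous variable at $y$ for all but $Cs^d$ cells $y$. Summing first over $z$ and then over $s$, we get
\[
\sqrt{\Var T}\le C\sum_{s\ge1}(L^ds^dp)^{1/2}e^{-cs}\le C\sqrt v.
\]
The same holds for $T^*$, and Lemma~\ref{lem:stein} gives the bound on $d_K$.

For the variance we use the following convention, which is part of the definition of admissibility: \emph{the $\xi_{z,r}$ are integer valued}. Then $\E\xi_{z,r}^2\le\E\xi_{z,r}^4$, so $\Var\sum_z\xi_{z,r}\le Cr^dve^{-cr}$. It remains to sum the standard deviations over $r$.
\end{proof}

We record two elementary facts. If $|F-F'|\le C$, the means and the standard deviations of $F$ and $F'$ differ by at most $C$, whence
\begin{equation}\label{eq:perturb}
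d_K(F)\le d_K(F')+C(1+\Var F)^{-1/2}.
\end{equation}
If $F$ is integer valued, its standardized distribution function is constant on an interval of length $(\Var F)^{-1/2}$ containing $0$, whence
\begin{equation}\label{eq:lattice}
d_K(F)\ge c(1+\Var F)^{-1/2}.
\end{equation}

Finally, we quote a special case of \cite[Theorem 1]{AGG}. Write $y\sim z$ if the cells $y$ and $z$ have centers within distance $4$. If each $I_z$ is an indicator which is $2$-local at $z$, then the total variation distance satisfies
\begin{equation}\label{eq:AGG}
d_{TV}\Bigl(\sum_zI_z,\operatorname{Poisson}\bigl(\textstyle\sum_z\E I_z\bigr)\Bigr)\le2\displaystyle\sum_{y\sim z}\E I_y\,\E I_z+2\sum_{y\sim z,\,y\ne z}\E[I_yI_z].
\end{equation}

\section{First order moments}

We define
\[
\mu_{d-1}=L^dt^de^{-t},\qquad \mu_k=2^{d-k}\binom d{k-1}L^dt^{2k-d}e^{-t}\ \text{ for }1\le k\le d-2.
\]
In all cases, $\mu_k\asymp L^dt^{d-w_0}e^{-t}$. In this section $t\ge t_+$, where $t_+\ge1$ is a large enough constant depending on $d$.

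For a box $B$ with sides $h$, the centers of the cubes with active set $I$ and prescribed ends form a set of volume $\prod_{i\in I}h_i\prod_{l\notin I}(1-h_l)$. So the cubes of codimension $0$ or $1$ account for a volume
\[
\tau(h)=\prod_l(1-h_l)+2\sum_ih_i\prod_{l\ne i}(1-h_l)=1+\|h\|_1+O(\|h\|_1^2).
\]
We fix $\delta$ so that $\tau(h)\ge1+\|h\|_1/2$ on $[0,\delta]^d$.

We first dispose of the large holes. Let $E_z$ be the event that $V$ contains two points within distance $5$ of $z$ and at distance at least $\delta/2$ from each other.

\begin{lemma}\label{lem:large}
We have $\P(E_z)\le Ce^{-(1+c)t}$, and a large hole exists with probability at most $CL^de^{-(1+c)t}$. For $0\le i\le d$, the sum $Z_i$ of $b_i$ over the large holes is admissible with parameter $L^de^{-(1+c)t}$, and $\E Z_i\le CL^de^{-(1+c)t}$.
\end{lemma}
\begin{proof}
Take an $\eta$-net of the ball of radius $5$ around $z$. On $E_z$, two points of the net at distance at least $\delta/2-2\eta$ are centers of open cubes of side $1-2\eta$ containing no point of $\omega$. Their union has volume at least $(1-2\eta)^{d-1}(1+\delta/2-4\eta)$, which exceeds $1$ for a small $\eta=\eta(d)$. This proves the first bound. The second follows, since a large hole meeting the cell $z$ implies $E_z$.

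Let $\xi_{z,r}$ be the sum of $b_i$ over the large holes whose diameter is in $(r-1,r]$ and for which $z$ is the first cell met. It is $(r+2)$-local at $z$. Divide each cell into $2^d$ congruent subcells. A subcell which meets $V$ contains no point of $\omega$. If $\xi_{z,r}\ne0$, there is therefore a self-avoiding path of $r$ touching empty subcells starting in the cell $z$. This has probability at most $2^d(3^de^{-t/3^d})^r\le2^de^{-r}$. A weighted geometric mean of this bound and of the bound on $\P(E_z)$ gives, with a smaller $c$,
\[
\P(\xi_{z,r}\ne0)\le Ce^{-(1+c)t-cr}.
\]
By \eqref{eq:complexity}, each moment of $\xi_{z,r}$ is bounded by a polynomial in $t$ and $r$. H\"older's inequality, with an exponent close to $1$ on the indicator, gives the same bound for $\E\xi_{z,r}^4$ after decreasing $c$ again. Finally, $\E\xi_{z,r}\le\E\xi_{z,r}^4$.
\end{proof}

For a score $f$, let $X^f$ be the sum of $f$ over the small holes.

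\begin{proposition}\label{prop:small}
We have $\E X^f=\nu_f(1+O(1/t))$, where $\nu_f=\mu_k$ if $f=b_j$, and $\nu_f=\frac{2d-k+1}d\,\mu_k$ if $f=b_j^*$.
\end{proposition}
\begin{proof}
To a box $B$ we attach the traces of the cubes of codimension at least $2$, and the corresponding $w$ and $\Phi_f$. By Lemma~\ref{lem:walls} and Corollary~\ref{cor:minimal},
\begin{equation}\label{eq:sandwich}
\sum_{B\text{ sealed}}\one\{w=w_0,\ \Phi_f=1\}\le X^f\le\sum_{B\text{ walled}}\Phi_f.
\end{equation}

Almost surely no two points of $\omega$ share a coordinate, so a walled box and its $2d$ walls determine each other. We apply the Campbell-Mecke formula to the walls. Their normal coordinates give $x$ and $h$, and their $l$-th coordinates, when transversal, range over an interval of length $1+h_l$. The walls do not meet $B$, and the cubes of codimension at most $1$ are independent of the others. Hence, for any $A\subset\T$ and any function $\Psi\ge0$ of $(w,\Phi_f)$,
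\begin{equation}\label{eq:mecke}
\E\sum_{\substack{B\text{ walled}\\x\in A}}\Psi=\operatorname{vol}(A)\,t^{2d}\int_{[0,\delta]^d}\prod_l(1+h_l)^{2d-2}e^{-t\tau(h)}\,\E_h\Psi\dd h,
\end{equation}
where $\E_h$ refers to a fixed box with sides $h$. The same formula holds for sealed boxes, with $1-h_l$ in place of $1+h_l$.

Put $u=th$, and write $\tO(t^{-m})$ for a quantity bounded by $C(1+\|u\|_1)^Ct^{-m}$. By the choice of $\delta$,
\begin{equation}\label{eq:kernel}
\prod_l(1\pm h_l)^{2d-2}e^{-t\tau(h)}=e^{-t}\bigl(e^{-\|u\|_1}+e^{-\|u\|_1/2}\,\tO(t^{-1})\bigr).
\end{equation}
The number of cubes of codimension $q$ is a Poisson variable of mean $\tO(t^{1-q})$. If $w\ge m$, some subfamily of at most $m$ cubes already has weight at least $m$. Summing over these subfamilies with the Campbell-Mecke formula, we get $\E_h[(1+w)^{4d}\one_{w\ge m}]=\tO(t^{-m})$ for $m\le2d$. In particular $\P_h(w=0)=1-\tO(t^{-1})$ and, by Corollary~\ref{cor:minimal},
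\begin{equation}\label{eq:tail}
\E_h[\Phi_f^4\,\one_{w>w_0}]=\tO(t^{-w_0-1}).
\end{equation}
For $j=0$, the result follows from \eqref{eq:sandwich}--\eqref{eq:tail}.

Let $j\ge1$. For each $I$ of size $j+2$, there are $2^{j+1}$ unordered choices of opposite ends. Let $A_I(h)$ be the volume of the set of $(\alpha,\alpha')\in\prod_{i\in I}(0,h_i]^2$ which satisfy the condition of Corollary~\ref{cor:minimal} iii). It is homogeneous of degree $2j+4$, and
\[
\P_h(w=w_0,\ \Phi_f=1)=\P_h(w=0)\,2^{j+1}t^2\sum_{|I|=j+2}A_I(h)\prod_{l\notin I}(1-h_l)^2.
\]
Therefore both sides of \eqref{eq:sandwich} have mean
\[
L^dt^{d-2j-2}e^{-t}\Bigl(2^{j+1}\binom d{j+2}\mathcal J+O(1/t)\Bigr),\qquad\mathcal J=\int_{\R_+^d}A_I(u)e^{-\|u\|_1}\dd u.
\]
As $j=d-1-k$, this is $\mu_k(\mathcal J+O(1/t))$.

If $f=b_j$, then $A_I(u)=\prod_{i\in I}u_i^2/2$ and $\mathcal J=1$. If $f=b_j^*$, let $\sigma=\max_{i\in I}(u_i-\alpha_i-\alpha_i')$. The region $\sigma<0$ contributes $1$, as before. In the region $\sigma\ge0$, choose the index $i_0$ attaining the maximum and put $u_l=\sigma+u_l'$ for all $l$. The conditions become: $u'_l>0$ for all $l$, $u'_{i_0}=\alpha_{i_0}+\alpha'_{i_0}$, and $\max(\alpha_i,\alpha_i')<u_i'<\alpha_i+\alpha_i'$ for the other $i\in I$. The integral factorizes. Each coordinate contributes $1$, and $\sigma$ contributes $\int_0^\infty e^{-d\sigma}\dd\sigma=1/d$. Thus $\mathcal J=1+(j+2)/d=(2d-k+1)/d$.
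\end{proof}

\begin{theorem}\label{th:mean}
For $L>2$, $t\ge t_+$ and $1\le k\le d-1$,
\[
\E\tb_k=\mu_k\bigl(1+O(1/t)\bigr).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:duality}, $\tb_k-X^{b_j}-Z_j$ is bounded, and vanishes if there is no large hole. Apply Lemma~\ref{lem:large} and Proposition~\ref{prop:small}.
\end{proof}

\begin{remark}
In dimension $3$, there are about $nt^2e^{-t}$ holes, and $\E\beta_1-3\sim4nt^{-2}e^{-t}$. A typical hole contributing to $\beta_1$ is a box pierced along one of its four diagonals by the corners of two cubes.
\end{remark}

\section{Second order moments}

The proofs for this section are in Appendix A. The first step is to show that two contributions rarely occur close together. Let $X_z$ be the sum of the score $f$ over the small holes whose bounding box has its corner in the cell $z$. It is $2$-local at $z$, and $X^f=\sum_zX_z$. Put $Y_z=\sum_{y\sim z}X_y$.

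\begin{lemma}\label{lem:pairs}
For $t\ge t_+$, we have $\E[Y_z^4\one_{Y_z\ge2}]\le CL^{-d}\mu_k/t$.
\end{lemma}

\begin{theorem}\label{th:vardense}
For $L>2$, $t\ge t_+$ and $1\le k\le d-1$,
\[
\Var\tb_k=\mu_k\bigl(1+O(1/t)\bigr),\qquad\Var\chi=\mu_{d-1}\bigl(1+O(1/t)\bigr).
\]
\end{theorem}

To describe all densities at once, we set
\[
v_\chi=L^dt(1+t)^{d-1}e^{-t},\qquad v_k=\begin{cases}L^dt^{2k+2}&\text{if }t\le1,\\ \mu_k&\text{if }t>1.\end{cases}
\]
The order $L^dt^{2k+2}$ is the familiar one for sparse Rips-Vietoris complexes \cite{K11,KM}.

\begin{lemma}\label{lem:admissible}
There is a constant $t_-\in(0,1]$ such that:
\begin{enumerate}[i)]
\item $\chi$ is admissible with parameter $v_\chi$ for all $t>0$;
\item $b_j(V)$ is admissible with parameter $v_k$ for $t\ge t_+$;
\item $\beta_k$ is admissible with parameter $v_k$ for $t\le t_-$ and $L\ge3$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{th:var}
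For all $L>2$, $t>0$ and $1\le k\le d-1$,
\[
\Var\chi\asymp v_\chi,\qquad1+\Var\beta_k\asymp1+v_k.
\]
\end{theorem}

\section{Convergence}

We begin with the convergence to the homology of the torus. Following \cite{Bob}, let $\mathcal H_k$ be the event that the $k$-th Betti number equals $\binom dk$ for every radius in $[\epsilon,a/4)$.

\begin{theorem}\label{th:threshold}
Let $L>2$ and $t\ge t_+$. For $1\le k\le d-1$,
\[
d_{TV}\bigl(\tb_k,\operatorname{Poisson}(\mu_k)\bigr)\le C\mu_k/t.
\]
Moreover, for $1\le k\le d-2$,
\begin{align*}
\P\Bigl(\beta_k=\binom dk\Bigr)&=e^{-\mu_k}+O(t^{-1/2}),\\
\P(\mathcal H_k)&=e^{-(2d-k+1)\mu_k/d}+O(t^{-1/2})\quad\text{if }L\ge3,
\end{align*}
and $\P(\beta_{d-1}=d)=(1+\mu_{d-1})e^{-\mu_{d-1}}+O(t^{-1/2})$.
\end{theorem}
\begin{proof}
Fix a score $f$ and let $I_z=\one_{X_z\ge1}$. By Lemma~\ref{lem:pairs}, both $\sum_z\E[X_z-I_z]$ and the second sum in \eqref{eq:AGG} are $O(\mu_k/t)$. By translation invariance, $\E I_z\le CL^{-d}\mu_k\le C/t$, so the first sum is also $O(\mu_k/t)$. With Proposition~\ref{prop:small}, we obtain
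\[
d_{TV}\bigl(X^f,\operatorname{Poisson}(\nu_f)\bigr)\le C\mu_k/t.
\]

Outside an event of probability $O(\mu_k/t)$, there is no large hole. Then $\tb_k=X^{b_j}$, which proves the first claim, and $\beta_{d-1}=d$ if and only if $X^{b_0}\le1$. The holes remain small when the radius grows, and they have all disappeared once $s>\delta$. So for $L\ge3$, Lemma~\ref{lem:duality} applied at each radius shows that $\mathcal H_k$ holds if and only if $X^{b_j^*}=0$.

This proves the last three estimates when $\mu_k\le\sqrt t$. When $\mu_k>\sqrt t$, each of the three events implies $\tb_k\le1$. By Theorems~\ref{th:mean} and~\ref{th:vardense} and Chebyshev's inequality, this has probability at most $C/\mu_k$. The main terms obey the same bound.
\end{proof}

\begin{corollary}
Let $1\le k\le d-2$. If $n\to\infty$ and
\[
t=\log n+(2k-d-1)\log\log n+x+o(1),
\]
then $\beta_k-\binom dk$ converges in law to a Poisson variable of mean $2^{d-k}\binom d{k-1}e^{-x}$. If $\epsilon$ is fixed and $\lambda\to\infty$, then $\P(\beta_k\ne\binom dk)\sim\mu_k$.
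\end{corollary}

For $k=d-1$, the window is the coverage window $t=\log n+(d-1)\log\log n+O(1)$ of \cite{Hall,Jan}. We now turn to the Gaussian fluctuations.

\begin{theorem}\label{th:BE}
For all $L>2$ and $t>0$,
\[
d_K(\chi)\asymp(1+v_\chi)^{-1/2}.
\]
For all $L>2$, $t\notin(t_-,t_+)$ and $1\le k\le d-1$,
\[
d_K(\beta_k)\asymp(1+v_k)^{-1/2}.
\]
\end{theorem}
\begin{proof}
The lower bounds follow from \eqref{eq:lattice} and Theorem~\ref{th:var}. For the upper bounds, we may assume that the parameter $v=v_\chi$ or $v=v_k$ exceeds a large constant. Then the variance is of order $v$, and $L\ge3$ if $t\le t_-$. Proposition~\ref{prop:BE} and Lemma~\ref{lem:admissible} give $d_K\le C/\sqrt v$. In the dense case, we pass from $b_j(V)$ to $\beta_k$ by Lemma~\ref{lem:duality} and \eqref{eq:perturb}.
\end{proof}

Thus, along any sequence of parameters, $\chi$ is asymptotically Gaussian if and only if $n(1+t)^{d-1}e^{-t}\to\infty$. The remaining densities for the Betti numbers are the subject of the last theorem, proved in Appendix B.

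\begin{theorem}\label{th:middle}
Let $1\le k\le d-1$.
\begin{enumerate}[i)]
\item For each $\gamma<d/(d+2)$, there is $C_\gamma$ such that, for all $L>2$,
\[
\int_{t_-}^{t_+}d_K(\beta_k)\dd t\le C_\gamma L^{-\gamma}.
\]
\item There is a countable set $\mathcal E\subset[t_-,t_+]$ with the following property. Along any sequence of parameters for which no subsequence of the densities converges to a point of $\mathcal E$, we have $d_K(\beta_k)\to0$ if and only if $v_k\to\infty$.
\item One can take $\mathcal E=\emptyset$ if $d\le3$ or $k=d-1$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether $\mathcal E$ can be taken empty when $d\ge4$ and $k\le d-2$. Nor do we know whether the optimal speed holds for $\beta_k$ throughout $(t_-,t_+)$, where the percolation transitions take place.
\end{remark}

\appendix
\section{Proofs of the second order moments}

\subsection{Proof of Lemma \ref{lem:pairs}}
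By \eqref{eq:complexity}, each moment of $Y_z$ is bounded by a polynomial in $t$. So Lemma~\ref{lem:large} and H\"older's inequality give $\E[Y_z^4\one_{E_z}]\le Ce^{-(1+c)t}$.

The holes counted in $Y_z$ lie within distance $5$ of $z$. Outside $E_z$, their union has diameter at most $\delta$. If it is non-empty, its bounding box is walled, has its corner within distance $6$ of $z$, and satisfies $\Phi_f\ge Y_z$. By Corollary~\ref{cor:minimal}, $\Phi_f\ge2$ implies $w>w_0$. Hence \eqref{eq:mecke}, \eqref{eq:kernel} and \eqref{eq:tail} bound the remaining expectation by $Ct^{d-w_0-1}e^{-t}$, as required.

\subsection{Proof of Theorem \ref{th:vardense}}
By locality,
\[
\Var X^f=\sum_z\bigl(\E[X_zY_z]-\E X_z\,\E Y_z\bigr).
\]
We have $0\le X_zY_z-X_z\le Y_z^2\one_{Y_z\ge2}$ and $\E Y_z\le C/t$. Thus $\Var X^f=\nu_f(1+O(1/t))$.

By Lemma~\ref{lem:large} and Proposition~\ref{prop:BE}, the variances of the $Z_i$ and of $\tb_k-X^{b_j}-Z_j$ are at most $CL^de^{-(1+c)t}=O(\mu_k/t^2)$. The triangle inequality for standard deviations gives the result for $\tb_k$.

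By Proposition~\ref{prop:orthants}, small holes have no homology in degrees $d-1$ and above. Therefore
\begin{equation}\label{eq:chi}
(-1)^{d-1}\chi=\sum_{i=0}^{d-2}(-1)^iX^{b_i}+\sum_{i=0}^d(-1)^iZ_i.
\end{equation}
All the terms except $X^{b_0}$ have variance $O(\mu_{d-1}/t^2)$, which gives the result for $\chi$.

\subsection{Proof of Lemma \ref{lem:admissible}}
Let $t\ge t_+$. By Lemma~\ref{lem:pairs},
\[
\E X_z^4\le\E X_z+\E[Y_z^4\one_{Y_z\ge2}]\le CL^{-d}\mu_k.
\]
So $X^{b_j}$ is admissible with parameter $\mu_k$. With Lemma~\ref{lem:large} and \eqref{eq:chi}, this proves ii), and i) for $t\ge t_+$.

For $t\le t_+$, write $\chi=\sum_z\xi_{z,1}$, where $\xi_{z,1}$ is the signed number of simplices for which $z$ is the first cell containing a vertex. It vanishes if the cell is empty, and $|\xi_{z,1}|\le2^N$, where $N$ is the number of points within distance $2$ of $z$. By the Campbell-Mecke formula, $\E\xi_{z,1}^4\le16t\,\E16^N\le Ct$. This completes i).

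For iii), let $\xi_{z,r}$ be the sum of the $k$-th Betti numbers of the components of the complex which have $r$ vertices and first cell $z$. It is $(r+2)$-local at $z$. All the points of a cell lie in one component, so $\xi_{z,r}\le r^{k+1}$. A clique complex with non-zero $k$-th homology has at least $2k+2$ vertices \cite{K09}, so $\xi_{z,r}=0$ for $r<2k+2$. Counting spanning trees,
\[
\P(\xi_{z,r}\ne0)\le t\,\frac{r^{r-2}(2^dt)^{r-1}}{(r-1)!}\le(Ct)^r.
\]
Hence $\E\xi_{z,r}^4\le Ct^{2k+2}e^{-r}$ for $t\le t_-$, if $t_-$ is small enough.

\subsection{Proof of Theorem \ref{th:var}}
For $t\ge t_+$, use Theorem~\ref{th:vardense} and the fact that $\beta_k-\tb_k$ is bounded. Let $t\le t_+$. Adding or removing one simplex changes $\beta_k$ by at most $1$, and only if its dimension is $k$ or $k+1$. So for $F=\beta_k$, each moment of $\Delta_z$ is bounded uniformly, and
\[
\Var\beta_k=\tfrac12\E T\le\tfrac12\sum_z\E\Delta_z^2\le CL^d.
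\]
This gives the upper bound for $\beta_k$ if $t\ge t_-$ or $L<3$. The other upper bounds follow from Lemma~\ref{lem:admissible} and Proposition~\ref{prop:BE}.

For the lower bounds, let $(F,m)$ be $(\chi,1)$ or $(\beta_k,2k+2)$, and suppose that $L\ge4$. Take $\lfloor L/4\rfloor^d$ disjoint cubes of side $4$, each with a concentric core of side $2$. Call a cube good if it has no point outside its core. This has probability at least $c$. Conditionally on the points outside the cores, $F$ is the sum of its values on the good cores and of a remainder, and all these terms are independent.

The value on a core is $0$ if the core is empty, which has probability at least $c$. It is $1$ with probability at least $ct^m$. For $\chi$, take a single point. For $\beta_k$, take one point near each of $\pm\frac35e_1,\dots,\pm\frac35e_{k+1}$ relative to the center, which gives the boundary of a cross-polytope. Taking the mean of the conditional variance, we get $\Var F\ge cL^dt^m$.

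If $L<4$, then $v_k\le C$ and there is nothing to prove for $\beta_k$. The events that $\omega$ has no point or one point give $\Var\chi\ge ct$.

\section{Proof of Theorem \ref{th:middle}}

In this appendix, $t$ stays in $J=[t_-/2,2t_+]$, $L$ is large, and $2\le r\le L/4$. Thus $\Var\beta_k\asymp L^d$. We write $\Gamma_r=(-r,r)^d$.

\subsection{Local approximation}
Let $\Var F\ge cL^d$. Suppose that, for each $z$, there is a variable $\Delta_z'$ which is $(r+1)$-local at $z$ and satisfies $\P(\Delta_z\ne\Delta_z')\le\pi$. Suppose also that each moment of $\Delta_z$ and $\Delta_z'$ is bounded uniformly. Then, for every $\theta\in(0,1)$,
\begin{equation}\label{eq:local}
d_K(F)\le C_\theta\bigl(\pi^\theta+(r/L)^{d/2}\bigr).
\end{equation}
Indeed, let $G_z'=\E[\Delta_z'|\mathcal G_z]$ and $1<p<1/\theta$. H\"older's inequality gives first $\|G_z-G_z'\|_p\le\|\Delta_z-\Delta_z'\|_p\le C_\theta\pi^\theta$, and then $\E|G_z\Delta_z-G_z'\Delta_z'|\le C_\theta\pi^\theta$. By locality, $\Var\sum_zG_z'\Delta_z'\le CL^dr^d$. The same estimates hold for $T^*$, and Lemma~\ref{lem:stein} yields \eqref{eq:local}.

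\subsection{Proof of i) and ii)}
We compare free and wired boundary conditions, an idea which comes from percolation theory \cite{AKN,Gri}. The monotonicity of rank increments is also the basis of the CLT in \cite{HST}.

We have $\beta_k=s_k-\operatorname{rank}\partial_k-\operatorname{rank}\partial_{k+1}$, where $s_k$ is the number of $k$-simplices and $\partial_q$ is the boundary map. Fix $q\in\{k,k+1\}$ and a ball $\Gamma=y+\Gamma_r$. Let $\mathcal B_\Gamma$ be the span of the boundaries of the $q$-simplices of the complex with all their vertices in $\Gamma$. Let $\mathcal W_\Gamma$ be the span of all abstract $(q-1)$-simplices with no vertex in $y+\Gamma_{r-1}$. We define
\[
R^0_\Gamma=\sum_{q=k}^{k+1}\dim\mathcal B_\Gamma,\qquad R^1_\Gamma=\sum_{q=k}^{k+1}\dim\bigl((\mathcal B_\Gamma+\mathcal W_\Gamma)/\mathcal W_\Gamma\bigr).
\]
We also allow $\Gamma=\T$, with $\mathcal W_\T=0$.

The boundary of a simplex having a vertex outside $\Gamma$ lies in $\mathcal W_\Gamma$. So, for $\Gamma\subset\Gamma'$,
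\[
\mathcal B_\Gamma\subset\mathcal B_{\Gamma'}\subset\mathcal B_{\Gamma'}+\mathcal W_{\Gamma'}\subset\mathcal B_\Gamma+\mathcal W_\Gamma.
\]
Adding a point $x\in y+\Gamma_{r-1}$ adds the same subspace to these four spaces, namely the span of the boundaries of the new simplices. The larger the space, the smaller the gain in dimension. Hence
\begin{equation}\label{eq:freewired}
0\le D_xR^1_\Gamma\le D_xR^1_{\Gamma'}\le D_xR^0_{\Gamma'}\le D_xR^0_\Gamma.
\end{equation}

For a Poisson process on $\R^d$, put $\phi_r^i(t)=\E D_0R^i_{\Gamma_r}$ and $g_r=\phi_r^0-\phi_r^1$. The functions $g_r$ are continuous, non-negative and non-increasing in $r$. We claim that
\begin{equation}\label{eq:g}
\int_Jg_r(t)\dd t\le C/r.
\end{equation}
Let $H=R^0_{\Gamma_r}-R^1_{\Gamma_r}$. It is non-negative, and at most the number of simplices of dimension $k-1$ or $k$ in $\Gamma_r\setminus\Gamma_{r-1}$. So $0\le\E H\le Cr^{d-1}$. For $x\in\Gamma_{r-1}$, we have $\Gamma_r\subset x+\Gamma_{2r}$, and \eqref{eq:freewired} gives $\E D_xH\ge g_{2r}(t)$. For the other $x\in\Gamma_r$, we have $|\E D_xH|\le C$. Integrating \eqref{eq:russo} over $J$ proves \eqref{eq:g}.

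Next, adding a point at distance at least $1$ from the origin enlarges $\mathcal B_{\Gamma_r}$ and does not change the simplices containing the origin. So it cannot increase $D_0R^i_{\Gamma_r}$. By \eqref{eq:russo}, $(\phi_r^i)'\le C$ on $J$. The monotone limits $\phi^i=\lim_r\phi_r^i$ are therefore such that $\phi^i(t)-Ct$ is non-increasing, and they have countably many discontinuities. They agree almost everywhere by \eqref{eq:g}, hence at all their common points of continuity. Thus
\[
\mathcal E=\{t\in[t_-,t_+]:\ \lim_rg_r(t)>0\}
\]
is countable.

Now let $F=\beta_k$, and let $\Delta_z'$ be defined as $\Delta_z$, but for the complex built on the points of $z+\Gamma_{r+1}$. Its moments are bounded, as in the proof of Theorem~\ref{th:var}. Empty the cell $z$, and put back the points of $\omega$, or of $\omega'$, one at a time in lexicographic order. If $\Delta_z\ne\Delta_z'$, the global and the local increments differ at some step. By \eqref{eq:freewired}, the point $x$ added at this step satisfies
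\[
D_x\bigl(R^0_{x+\Gamma_r}-R^1_{x+\Gamma_r}\bigr)\ge1
\]
in the configuration which precedes it. For fixed $x$, this configuration has the law of $\omega$ conditioned to have no point in a set of volume at most $1$. The Campbell-Mecke formula therefore gives
\[
\P(\Delta_z\ne\Delta_z')\le2te^tg_r(t).
\]

By \eqref{eq:local}, $d_K(\beta_k)\le C_\theta(g_r(t)^\theta+(r/L)^{d/2})$. Taking $r=L^{d/(d+2)}$ and $\theta$ close to $1$, we obtain i) from \eqref{eq:g} and Jensen's inequality.

In ii), the condition $v_k\to\infty$ is necessary by \eqref{eq:lattice} and Theorem~\ref{th:var}. For sufficiency, by Theorem~\ref{th:BE} and compactness, we need only consider $L\to\infty$ and $t\to t_0\in[t_-,t_+]\setminus\mathcal E$. Then $\limsup d_K(\beta_k)\le Cg_r(t_0)^{1/2}$ for each fixed $r$, and this tends to $0$ as $r\to\infty$.

\subsection{Proof of iii)}
We need the uniqueness of the unbounded components. The argument is that of Burton and Keane \cite{BK}, which is carried out for Euclidean balls in \cite{MR}. The cell structure used for \eqref{eq:complexity} shows that the number of components of $U$ or $V$ in a closed box of bounded size has bounded moments.

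\begin{lemma}\label{lem:unique}
For a Poisson process on $\R^d$, each of $U$ and $V$ has almost surely at most one unbounded component.
\end{lemma}
\begin{proof}
Let $S$ be one of these sets. The number of its unbounded components is almost surely constant, by ergodicity. We modify $\omega$ in $\Gamma_{R+1}$. If $S=V$, we delete all the points. If $S=U$, we add an independent Poisson process conditioned to cover $\Gamma_R$. The new law is absolutely continuous with respect to the old one. The new set contains $S\cup\Gamma_R$ and agrees with $S$ outside $\Gamma_{R+2}$, so each of its unbounded components contains an unbounded component of $S$. Taking $R$ large excludes any finite number greater than $1$.

Suppose that the number is infinite. For large $R$, the modification merges three unbounded components with positive probability. So, with positive probability, $S$ has a component $H$ such that $H\setminus\Gamma_{R+2}$ has at least three unbounded components. For $R'$ large, $H\cap\overline\Gamma_{R+2}$ lies in a single component of $S\cap\overline\Gamma_{R'}$. Hence, for some fixed $R'$, the box $\overline\Gamma_{R'}$ is a trifurcation with positive probability: removing one component of $S\cap\overline\Gamma_{R'}$ from its component in $S$ leaves at least three unbounded parts.

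By the counting argument of \cite{BK} (a finite forest has no more branch points than leaves), the number of trifurcations among disjoint translates of $\overline\Gamma_{R'}$ in $\Gamma_M$ is at most the number of components of $S\cap\partial\Gamma_M$. The first number has mean of order $M^d$, and the second has mean $O(M^{d-1})$. This is a contradiction.
\end{proof}

By Lemma~\ref{lem:duality}, $\beta_{d-1}$ differs by a bounded quantity from $F=b_0(V)$. For $d=3$, $\beta_1$ differs by a bounded quantity from $F=b_0(U)+b_0(V)-\chi$. These are all the cases of iii), and by \eqref{eq:perturb} it is enough to treat $F$.

The resampling difference of $\chi$ is $2$-local and has bounded moments. For $S=U$ or $V$, the resampling difference of $b_0(S)$ is the change in the number of components of $S$ which meet $z+\overline\Gamma_2$. We approximate it by counting instead the components of $S\cap(z+\overline\Gamma_r)$ which meet $z+\overline\Gamma_2$. The two counts agree unless two of the latter components reach the boundary of $z+\Gamma_r$.

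The probability $\pi_r(t)$ of this event is continuous in $t$, and it tends to $0$ as $r\to\infty$ by Lemma~\ref{lem:unique}. So \eqref{eq:local} gives $d_K(F)\to0$ whenever $L\to\infty$ and $t\to t_0\in[t_-,t_+]$. This proves iii).

\end{document}
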